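\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname*{res}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bl}{\mathbf l}

\begin{document}

\title[Eight-vertex polynomials as tau functions]{Special polynomials of the supersymmetric eight-vertex model as tau functions: any number of variables and any seed solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosengren has associated with the supersymmetric eight-vertex model a family of symmetric functions in $m$ variables. He showed that for $m=0$ they are tau functions of Painlev\'e VI, generated from one algebraic solution of Picard type. We remove both restrictions. For every $m$, the functions are tau functions of algebraic solutions of the Garnier system in $m+1$ variables. For every solution of Painlev\'e VI, with arbitrary parameters, the whole four-dimensional lattice of tau functions is given by an explicit determinant. As applications, we obtain $m$ differential equations for the symmetric functions, and answer Rosengren's question whether his determinant formulas are special to his seed.
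\end{abstract}

\maketitle

\section{Introduction}

In the papers \cite{r1,r2,r3}, summarized in \cite{rs}, Rosengren studied symmetric functions $T_n^{(\bk)}(x_1,\dots,x_m)$, labelled by $\bk\in\mathbb Z^4$ and depending on a parameter $\zeta$. They are polynomials up to an elementary denominator, and special cases occur in the supersymmetric eight-vertex model and the three-colour model. The main result of \cite{r3}, Theorem 4.2 there, identifies the case $m=0$ with the lattice of Painlev\'e VI tau functions $\tau_{l_1l_2l_3l_4}$ generated from one algebraic Picard solution. It settles conjectures of Bazhanov and Mangazeev \cite{bm}. The theorem does not cover $m>0$, and it is tied to a single seed. The paper ends by asking whether its determinant formulas have counterparts for other solutions.

We remove both restrictions. Theorem \ref{mt} states that, for all $m$ and $\bk$, the function $T_n^{(\bk)}$ times an explicit elementary factor is the tau function of an algebraic solution of the Schlesinger system with $m+4$ poles. Equivalently \cite{iksy}, it is a tau function of the Garnier system in $m+1$ variables. Theorem \ref{ut} expresses $\tau_{l_1l_2l_3l_4}$ as an explicit determinant before any solution has been chosen. It therefore holds for all parameters and all solutions. Both theorems include the normalizing constants, except that we do not keep track of roots of unity, which are given explicitly in \cite{r3}.

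Our basic tool is not new. Jimbo and Miwa \cite[Thm.~4.1]{jm} showed that Schlesinger transformations multiply tau functions by determinants; see \cite{b,bc,imt} for later developments. We prove a version of their theorem with a fixed normalization, valid also for integer exponents. It applies to $T_n^{(\bk)}$ because the polynomial $G(x,y)$ in the definition of these functions is the Bezoutian of a pencil of cubics. Among earlier explicit formulas for Painlev\'e VI tau functions, the closest are the Hankel determinants along a line in the lattice \cite{k}, Masuda's determinants for another algebraic seed \cite{m}, and the theta function formulas of \cite{kk,man}.

The paper is organized as follows. In \S\ref{ss} we treat Schlesinger transformations, their bilinear identities and their non-vanishing. In \S\ref{sds} we construct the seed solution from the pencil of cubics. The two main theorems are proved in \S\ref{is}, and \S\ref{as} contains applications. Proposition \ref{bpz} gives one second order equation for each variable of $T_n^{(\bk)}$. Corollary \ref{ikc} and Proposition \ref{up} answer the question from \cite{r3}. Determinants of Izergin--Korepin type exist for every seed, but apart from Cauchy's determinant, only Rosengren's seed gives a kernel that is the reciprocal of a Bezoutian.

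\section{The Schlesinger system}\label{ss}

\subsection{Tau functions}
We write $[y,w]$ for the determinant of two vectors in $\mathbb C^2$, $\Delta$ for the Vandermonde product and $\be_j$ for unit vectors. The notation $f\doteq g$ means that $f=\varepsilon g$ for a root of unity $\varepsilon$. We work locally, with arbitrary branches of fractional powers.

Let $a_0,\dots,a_{N-1}$ be distinct complex numbers and $\partial_j=\partial/\partial a_j$. To $a_j$ we attach two column vectors $y_j^\pm$, and put
$$\theta_j=[y_j^+,y_j^-],\qquad A_jw=\tfrac12\big([w,y_j^-]\,y_j^++[w,y_j^+]\,y_j^-\big).$$
Then $A_j$ is traceless and $A_jy_j^\pm=\pm\frac12\theta_jy_j^\pm$. Every traceless matrix has this form. We call $\theta_j$ the \emph{exponent} at $a_j$. With $I_{ij}=\frac12\tr(A_i+A_j)^2$, the Pl\"ucker relation gives
\begin{equation}\label{br}[y_i^+,y_j^\pm][y_i^-,y_j^\mp]=\tfrac14(\theta_i\pm\theta_j)^2-I_{ij}.\end{equation}

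Let the vectors evolve according to
\begin{equation}\label{fl}\partial_iy_j^\pm=\frac{A_iy_j^\pm}{a_i-a_j}\quad(i\neq j),\qquad \sum_i\partial_iy_j^\pm=0.\end{equation}
This is the Schlesinger system for the $A_j$, together with the usual transport of eigenvectors \cite{jmu}. It is the compatibility condition for
\begin{equation}\label{lax}\partial_z\Psi=A\Psi,\qquad \partial_j\Psi=-\frac{A_j}{z-a_j}\Psi,\qquad A=\sum_j\frac{A_j}{z-a_j}.\end{equation}
The tau function is defined by
$$\partial_j\log\tau=H_j=\frac12\res_{z=a_j}\tr A^2=\sum_{i\neq j}\frac{\tr(A_iA_j)}{a_j-a_i}.$$

Unless $\pm\theta_j$ is a negative integer, \eqref{lax} has a unique solution
$$\Psi_j^\pm=(z-a_j)^{\pm\theta_j/2}\psi_j^\pm(z)$$
with $\psi_j^\pm$ holomorphic at $a_j$ and $\psi_j^\pm(a_j)=y_j^\pm$. We allow \emph{regular points}, where $y_j^-=0$ and thus $A_j=0$. At such a point, $\Psi_j^+$ is an arbitrary solution of \eqref{lax}. Adjoining regular points changes neither the other $A_i$ nor $\tau$.

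For $N\geq4$, define the reduced tau function by
\begin{equation}\label{red}\hat\tau=\tau\prod_{0\leq i<j\leq3}(a_j-a_i)^{(\theta_i^2+\theta_j^2)/4-\Sigma/3},\qquad \Sigma=\frac14\sum_{j=0}^3\theta_j^2,\end{equation}
and let
$$t=\frac{(a_3-a_0)(a_2-a_1)}{(a_2-a_0)(a_3-a_1)},\qquad \delta=t(t-1)\frac d{dt}.$$
Suppose that $N=4$ and $\sum_jA_j=0$. Then $d\log\hat\tau=\sum_{i<j}(I_{ij}-\Sigma/3)\,d\log(a_j-a_i)$. Since $I_{01}=I_{23}$, $I_{02}=I_{13}$ and $I_{03}=I_{12}$ have sum $\Sigma$, the function $\hat\tau$ depends only on $t$, and
\begin{equation}\label{h}h:=\delta\log\hat\tau=(t-1)\Big(I_{03}-\frac\Sigma3\Big)+t\Big(I_{23}-\frac\Sigma3\Big).\end{equation}
The Schlesinger equations give $(t-1)\delta I_{03}+t\,\delta I_{23}=0$, so that $I_{23}=h-\delta h/t+\Sigma/3$.

\subsection{Schlesinger transformations}
Let $\bk\in\mathbb Z^N$ with $\sum_j|k_j|=2n$. Let $V_n$ be the space of polynomial row vectors $P(z)$ of degree less than $n$, with its monomial basis $P_1,\dots,P_{2n}$. Consider the $2n$ functionals
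\begin{equation}\label{fun}P\mapsto\frac{(1\pm\theta_j)_\mu}{\mu!}\,\partial_z^\mu(P\psi_j^\pm)\Big|_{z=a_j},\qquad 0\leq\mu<|k_j|,\end{equation}
where $\pm$ is the sign of $k_j$ and $(x)_\mu=x(x+1)\dotsm(x+\mu-1)$.

The $\mu$th Taylor coefficient of $\psi_j^\pm$ is obtained from the earlier ones by inverting $\mu\pm\theta_j/2-A_j$, which has determinant $\mu(\mu\pm\theta_j)$. Hence the functionals \eqref{fun} are polynomial in the $y_i^\pm$, the $a_i$ and the $(a_i-a_l)^{-1}$. In particular, they are defined for all exponents. Let $D^{(\bk)}$ be their determinant on $V_n$, and put
\begin{equation}\label{tk}\tau^{(\bk)}=\tau\,D^{(\bk)}\prod_{i<j}(a_j-a_i)^{-|k_ik_j|/2}.\end{equation}
We define $\hat\tau^{(\bk)}$ by \eqref{red}, with $\theta_j$ replaced by $\theta_j+k_j$.

A second normalization is convenient when no $\theta_j$ is an integer. Put $\phi_j^+=\psi_j^+$ and $\phi_j^-=\psi_j^-/\theta_j$, so that $[\phi_j^+,\phi_j^-]=1$. Let $\bc=(c_j^+,c_j^-)$ be non-negative integers, with $c_j=c_j^++c_j^-$ and $\sum_jc_j=2n$. Let $\ell(P)\in\mathbb C^{2n}$ list the first $c_j^\pm$ Taylor coefficients of $P\phi_j^\pm$ at $a_j$, for all $j$ and both signs, and define
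$$E(\bc)=\det(\ell|_{V_n})\prod_{i<j}(a_j-a_i)^{-c_ic_j/2}.$$
When $c_j^\pm=\max(\pm k_j,0)$ we write $E(\bk)$. Then
\begin{equation}\label{te}\tau^{(\bk)}\doteq\tau\,E(\bk)\prod_jY_{k_j}(\theta_j),\end{equation}
where $Y_0=Y_1=1$ and $Y_{k+1}(\theta)Y_{k-1}(\theta)=(\theta+k)Y_k(\theta)^2$. Indeed, for $k\geq0$ we have $Y_k=\prod_{\mu<k}(1+\theta)_\mu$ and $Y_{-k}=\pm\prod_{\mu<k}\theta(1-\theta)_\mu$. The identity \eqref{te} remains valid if there are regular points with $k_j\geq0$.

\begin{proposition}\label{sp}
Suppose that $D^{(\bk)}$ does not vanish identically on a solution of \eqref{fl}. Let $R(z)$ be the monic $2\times2$ matrix polynomial of degree $n$ whose rows are annihilated by \eqref{fun}. Then $\tilde\Psi=\prod_j(z-a_j)^{-|k_j|/2}R\Psi$ satisfies \eqref{lax} for a solution $(\tilde A_j)$ of the Schlesinger system, with exponents $\theta_j+k_j$ and $\sum_j\tilde A_j=\sum_jA_j$. Its tau function is $\tau^{(\bk)}$.
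\end{proposition}

\begin{proof}
Regard the $\partial_j$ as derivations acting through \eqref{fl}. All assertions are then identities between rational functions of the $a_j$ and $y_j^\pm$, whose denominators are products of $D^{(\bk)}$ and the $a_i-a_j$. We may therefore assume that no $\theta_j$ is an integer. We treat a general $\bc$ with $E(\bc)\neq0$, letting $R$ be monic of degree $n$ with rows annihilated by $\ell$.

The monic polynomial $\det R=[R\phi_j^+,R\phi_j^-]$ has degree $2n$ and vanishes to order at least $c_j$ at $a_j$. Thus $\det R=\prod_j(z-a_j)^{c_j}$. The vectors
\begin{equation}\label{tp}\tilde\phi_j^\pm=(z-a_j)^{-c_j^\pm}\prod_{i\neq j}(z-a_i)^{-c_i/2}R\phi_j^\pm\end{equation}
are holomorphic at $a_j$ and satisfy $[\tilde\phi_j^+,\tilde\phi_j^-]=1$. So $\tilde\Psi=\prod_j(z-a_j)^{-c_j/2}R\Psi$ has constant monodromy, and Fuchsian singularities with exponents $\theta_j+c_j^+-c_j^-$. Moreover, $\tilde\Psi=(1+O(1/z))\Psi$ at infinity. By Liouville's theorem it satisfies \eqref{lax}, with
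$$\tilde A=R(A+S-\rho)R^{-1},\qquad S=R^{-1}R',\qquad\rho=\frac12\tr S=\frac12\sum_j\frac{c_j}{z-a_j}.$$
Hence
\begin{equation}\label{hd}\tilde H_j-H_j=\res_{z=a_j}\tr\Big(AS+\frac12S^2\Big)-\frac12\sum_{i\neq j}\frac{c_ic_j}{a_j-a_i}.\end{equation}

It remains to identify the residue in \eqref{hd} with $\partial_j\log\det\ell$. By \eqref{lax}, $(\partial_j\ell)(P)=\ell(F)$, where $F=(F_i)$ is the family of germs at the points $a_i$ given by
$$F_i=-\frac{PA_j}{z-a_j}\quad(i\neq j),\qquad F_j=P'+P\Big(A-\frac{A_j}{z-a_j}\Big).$$
For any family $F$, the element of $V_n$ with the same image under $\ell$ is
$$\sum_i\res_{y=a_i}F_i(y)K(y,z),\qquad K(y,z)=R(y)^{-1}\frac{R(z)-R(y)}{z-y}.$$
Indeed, this polynomial is the sum of the principal parts of the $F_iR^{-1}$, multiplied from the right by $R$. Near $a_i$ it thus differs from $F_i$ by a holomorphic row times $R$.

Now $\partial_j\log\det\ell$ is the trace of the resulting operator on $V_n$. It is computed by restricting the kernel to $z=y$, where $K=S$ and $\partial_zK=\frac12(S'+S^2)$. Since $S'$ has no residues, we obtain
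$$\partial_j\log\det\ell=\res_{z=a_j}\tr\Big(AS+\frac12S^2\Big)-\sum_i\res_{z=a_i}\frac{\tr(A_jS)}{z-a_j}.$$
The last sum vanishes, since the function is $O(z^{-2})$ at infinity. By \eqref{hd}, the new tau function is $\tau E(\bc)$.
\end{proof}

\subsection{Bilinear identities}
The normalization \eqref{tk} makes the constants in the Toda equations roots of unity.

\begin{proposition}\label{tod}
Let $\beta=\pm\be_i\pm\be_j$ with $i\neq j$, and suppose that $\tau^{(\bk)}\not\equiv0$. With $\tilde I_{ij}$ computed for the solution in Proposition \ref{sp},
\begin{equation}\label{to}\tau^{(\bk+\beta)}\tau^{(\bk-\beta)}\doteq\frac{\tilde I_{ij}-\frac14\big(\beta\cdot(\theta+\bk)\big)^2}{a_j-a_i}\,\big(\tau^{(\bk)}\big)^2.\end{equation}
\end{proposition}

\begin{proof}
By continuity, we may assume that no $\theta_j$ is an integer. Suppose that $E(\bc)\neq0$, and let $\tilde E$ be formed from the vectors \eqref{tp}. For a second family $\bc'$, write $V_{n+n'}=V_n\oplus V_{n'}R$; this is a unitriangular change of basis. The functionals belonging to $\bc$ annihilate the second summand. On $PR$, the remaining functionals are the first $c_j'^{\,\pm}$ Taylor coefficients of $P\tilde\phi_j^\pm\prod_{i\neq j}(z-a_i)^{c_i/2}$. The determinant is therefore block triangular, and
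\begin{equation}\label{co}E(\bc+\bc')\doteq E(\bc)\tilde E(\bc').\end{equation}

If $c_j^+=c_j^-=1$ and all other entries of $\bc$ vanish, then $E(\bc)=\pm1$, $R=z-a_j$ and $\tilde\phi\doteq\phi$. So $E(\bc)$ depends, up to a root of unity, only on the differences $c_j^+-c_j^-$. For signs $\epsilon$ and $\epsilon'$, \eqref{co} now gives
$$E(\bk+\epsilon\be_i+\epsilon'\be_j)\doteq E(\bk)\,\frac{[\tilde\phi_i^{\epsilon}(a_i),\tilde\phi_j^{\epsilon'}(a_j)]}{(a_j-a_i)^{1/2}}.$$
Multiply this by the identity with the opposite signs. Then apply \eqref{br} to the vectors $\tilde\phi_j^+(a_j)$ and $(\theta_j+k_j)\tilde\phi_j^-(a_j)$, and likewise for $i$. The resulting denominator $(\theta_i+k_i)(\theta_j+k_j)$ is cancelled by the factors $Y$ in \eqref{te}.
\end{proof}

Suppose that $N=4$, $\sum_jA_j=0$, and $\beta$ is $\pm\be_0\pm\be_1$ or $\pm\be_2\pm\be_3$. Then \eqref{to} takes the form
\begin{equation}\label{t4}\hat\tau^{(\bk+\beta)}\hat\tau^{(\bk-\beta)}\doteq\frac{t^{1/6}}{(1-t)^{1/3}}\Big(h-\frac{\delta h}t+\frac\Sigma3-\frac{(\beta\cdot\theta)^2}4\Big)\big(\hat\tau^{(\bk)}\big)^2,\end{equation}
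where $h$, $\Sigma$ and $\theta$ refer to the solution with index $\bk$. The equations for the other $\beta$ follow by permuting the poles.

\subsection{Determinants}
The next fact is a variant of the generic triviality of the bundle along an irreducible isomonodromic deformation; compare \cite{heu}.

\begin{proposition}\label{nv}
Suppose that the monodromy of \eqref{lax} is irreducible. Whenever $\pm k_j>0$, suppose that $y_j^\pm\neq0$ and that $\pm\theta_j$ is not a negative integer. Then $D^{(\bk)}\not\equiv0$.
\end{proposition}

\begin{proof}
Otherwise there is a non-zero $P\in V_n$, locally holomorphic in the $a_j$, with $P\psi_j^\pm=O((z-a_j)^{|k_j|})$ for all $j$. If a polynomial row $Q$ satisfies the same conditions, then $[P,Q]$ is divisible by $\prod_j(z-a_j)^{|k_j|}$. So $[P,Q]=0$ if $\deg Q\leq n$. This applies to
$$Q_j=(z-a_j)\partial_jP-PA_j\qquad\text{and}\qquad Q=\Big(\partial_z+\sum_j\partial_j\Big)P.$$
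Indeed, $Q_j\Psi_i^\pm$ and $Q\Psi_i^\pm$ arise from $P\Psi_i^\pm$ by applying $(z-a_j)\partial_j$ and $\partial_z+\sum_j\partial_j$, and neither operator lowers the order at $a_i$. Hence $P'+PA=Q-\sum_jQ_j/(z-a_j)$ is proportional to $P$. The solutions with $P\Psi=0$ then form a line invariant under monodromy, a contradiction.
\end{proof}

We will also use Okada's extension of Cauchy's determinant \cite[Thm.~4.2]{ok}. For any points $z_i$ and column vectors $w_i$,
\begin{equation}\label{alt}\det_{1\leq i,\mu\leq2n}\big(P_\mu(z_i)w_i\big)=\pm\prod_{i,j=1}^n(z_{n+j}-z_i)\det_{1\leq i,j\leq n}\Big(\frac{[w_i,w_{n+j}]}{z_{n+j}-z_i}\Big).\end{equation}

\section{Seed solution}\label{sds}

\subsection{The symmetric functions}
We recall the definitions from \cite[\S2.3--2.4]{rs}, ignoring overall signs. Assume that $\zeta\notin\{0,\pm1,-2,-1/2\}$, and let
\begin{gather*}G(x,y)=(\zeta+2)xy(x+y)-\zeta(x^2+y^2)-2(\zeta^2+3\zeta+1)xy+\zeta(2\zeta+1)(x+y),\\
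\xi_0=2\zeta+1,\qquad\xi_1=\frac\zeta{\zeta+2},\qquad\xi_2=\frac{\zeta(2\zeta+1)}{\zeta+2},\qquad\xi_3=1,\\
w^+(x)=\binom1x,\qquad w^-(x)=\binom{((\zeta+2)x-\zeta)(2\zeta+1-3x)}{x(x-2\zeta-1)((\zeta+2)x-3\zeta)}.\end{gather*}
With $w_i=w^+(x_i)$ for $i\leq r$ and $w_i=w^-(x_i)$ for $i>r$, Rosengren's polynomial is\footnote{The polynomials called $Q$ and $R$ in \cite{rs} are $[w^+(x),w^-(y)]$ and $[w^-(x),w^-(y)]/(y-x)$. In the arXiv version, $R$ is printed with the opposite sign. The sign used here is the one that makes the two expansions of $T(x_1,x_2;x_3,x_4)$ given there agree.}
\begin{multline}\label{T}T(x_1,\dots,x_r;x_{r+1},\dots,x_{2n})\\=\pm\frac{\prod_{i,j=1}^n(x_{n+j}-x_i)G(x_i,x_{n+j})}{\Delta(x_1,\dots,x_r)\Delta(x_{r+1},\dots,x_{2n})}\det_{1\leq i,j\leq n}\Big(\frac{[w_i,w_{n+j}]}{(x_{n+j}-x_i)G(x_i,x_{n+j})}\Big).\end{multline}
For $r=2n$, the matrix entries are $1/G(x_i,x_{n+j})$.

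Let $\xi_4,\dots,\xi_{m+3}$ be independent variables, and let $\bk\in\mathbb Z^4\times\mathbb Z_{\geq0}^m$ have even sum. Put $k_j^\pm=\max(\pm k_j,0)$, and let $\xi^{\pm}$ be the list in which $\xi_j$ occurs $k_j^\pm$ times. Define
\begin{equation}\label{Tk}T_\bk=\frac{T(\xi^+;\xi^-)}{2^{\sum_jk_j^-}\prod_{i,j}G(\xi_i,\xi_j)^{k_i^-k_j^+}}.\end{equation}
When $k_4=\dots=k_{m+3}=1$, this is $\pm T_\nu^{(k_0,k_1,k_2,k_3)}(\xi_4,\dots,\xi_{m+3})$, with $2\nu=\sum_jk_j$. Larger values of $k_j$ correspond to repeated variables.

\subsection{A pencil of cubics}
The polynomials $M_0=x^2(x-2\zeta-1)$ and $L_0=(\zeta+2)x-\zeta$ satisfy
\begin{equation}\label{bez}M(x)L(y)-M(y)L(x)=(x-y)G(x,y).\end{equation}
Let $(M,L)$ be a generic image of $(M_0,L_0)$ under $\mathrm{SL}(2,\mathbb C)$. Then \eqref{bez} still holds. With $Z=M/L$ and $g(x)=G(x,x)$,
\begin{equation}\label{zd}Z(x)-Z(y)=\frac{(x-y)G(x,y)}{L(x)L(y)},\qquad Z'=\frac g{L^2}.\end{equation}

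We have
$$G(x,y)=L_0(x)y^2+L_0(x)(x-2\zeta-1)y-\zeta x(x-2\zeta-1).$$
Its discriminant in $y$ is $W(x)=(\zeta+2)^2\prod_{j=0}^3(x-\xi_j)$. For $j=0,1,2,3$, the function $\frac12G(x,\xi_j)$ equals, respectively,
\begin{equation}\label{gv}(\zeta+1)^2x^2,\qquad\frac{\zeta^2(\zeta+1)^2}{(\zeta+2)^2},\qquad\zeta^2\Big(x-\frac{2\zeta+1}{\zeta+2}\Big)^2,\qquad(x-\zeta)^2.\end{equation}
Thus $Z$ has the four critical points
$$\eta_0=0,\qquad\eta_1=\infty,\qquad\eta_2=\frac{2\zeta+1}{\zeta+2},\qquad\eta_3=\zeta,$$
with critical values $a_j=Z(\eta_j)=Z(\xi_j)$. For $M_0/L_0$ these values are $0$, $\infty$, $-(2\zeta+1)^3/(\zeta+2)^3$ and $-\zeta$. Hence
$$t=\frac{\zeta(\zeta+2)^3}{(2\zeta+1)^3},$$
as in \cite{r3}. Locally, $\zeta$ and $(M,L)$ are functions of $a_0,\dots,a_3$.

\begin{lemma}\label{sl}
After a unimodular change of basis depending on $a_0,\dots,a_3$, the functions
$$\Psi^+=W(x)^{1/4}g(x)^{-1/2}w^+(x),\qquad\Psi^-=\tfrac12W(x)^{-1/4}g(x)^{-1/2}w^-(x)$$
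of $z=Z(x)$ solve a system \eqref{lax} with four poles, $\sum_jA_j=0$, $\theta_j=1/2$ and irreducible monodromy. One may take $\phi_j^\pm=(z-a_j)^{\mp1/4}\Psi^\pm$, with $x$ near $\xi_j$. The reduced tau function is
\begin{equation}\label{st}\hat\tau=\Big(\frac{\zeta(\zeta+1)}{(\zeta-1)(\zeta+2)(2\zeta+1)}\Big)^{1/6}.\end{equation}
\end{lemma}

\begin{proof}
Let $x,x',x''$ be the roots of $F(y)=M(y)-zL(y)=(y-x)G(x,y)/L(x)$. The discriminant of $F$ is $g^2W/L^4$, evaluated at $x$. Hence
$$\Psi^+=\operatorname{disc}(F)^{1/4}\,\frac{w^+(x)}{F'(x)}.$$
The three values of this expression at $x,x',x''$ have sum zero, by Lagrange interpolation, and any two of them have determinant $\pm1$. The relations $x'+x''=2\zeta+1-x$ and $x'x''=-\zeta x(x-2\zeta-1)/L_0(x)$ show that the values at $x'$ and $x''$ differ by $\pm2\Psi^-$. Also, $[w^+,w^-]=2g$, so $[\Psi^+,\Psi^-]=1$.

Thus $(\Psi^+,\Psi^-)$ has constant monodromy and is regular outside $a_0,\dots,a_3$. The projective monodromy is the full permutation group of three lines, so it is irreducible. For $x$ near $\xi_j$, the function $(z-a_j)^{\mp1/4}\Psi^\pm$ is holomorphic. If we choose the basis so that the value at $z=\infty$ is constant, Liouville's theorem gives \eqref{lax}.

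Before the change of basis, $y_j^+$ is parallel to $w^+(\xi_j)$, and $y_j^-$ to $w^-(\xi_j)$, which is parallel to $w^+(\eta_j)$. By \eqref{br},
$$I_{ij}=\frac14-\frac{(\xi_j-\xi_i)(\eta_j-\eta_i)}{4(\eta_i-\xi_i)(\eta_j-\xi_j)}.$$
In particular,
$$I_{03}=\frac{\zeta+1}{4(2\zeta+1)(1-\zeta)},\qquad I_{23}=\frac{\zeta}{4(\zeta+2)(2\zeta+1)}.$$
Now \eqref{h} gives $h=-(\zeta^2+\zeta+1)^2/6(2\zeta+1)^3$, which integrates to \eqref{st}.
\end{proof}

The function \eqref{st} is the seed tau function $\tau_0$ of \cite[\S3.2]{r3}. The change of basis in Lemma \ref{sl} does not affect the determinants $D^{(\bk)}$, so we ignore it from now on.

\section{Identification of tau functions}\label{is}

\subsection{Any number of variables}
We adjoin to the seed solution $m$ regular points $a_j=Z(\xi_j)$, $4\leq j\leq m+3$. At these points we take $\Psi_j^+=\Psi^+$, with $x$ near $\xi_j$. Thus $\theta_j=1/2$ for $j\leq3$ and $\theta_j=0$ for $j\geq4$.

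Introduce the integers or half-integers
$$l_0=\frac{k_0+k_1+k_2+k_3}2,\quad l_1=k_1+k_3-l_0,\quad l_3=k_0+k_1-l_0,\quad l_4=k_1+k_2-l_0.$$
With $\sigma=l_1^2+l_3^2+l_4^2$, put
\begin{align*}12\,\varepsilon(l)&=-10l_0^2+15l^2-\sigma-6l_0l+16l_0+6l+2,\\
12\,\varepsilon'(l)&=-6l_0^2-3l^2-3\sigma+6l_0l-6l-2,\end{align*}
and define
$$\varphi_\bk=\zeta^{\varepsilon(l_4)}(\zeta+1)^{\varepsilon(l_3)}(\zeta-1)^{\varepsilon'(l_3)}(2\zeta+1)^{\varepsilon'(l_1)}(\zeta+2)^{\varepsilon'(l_4)+l_0(l_0-1)}.$$
Our first main result is the following.

\begin{theorem}\label{mt}
Let $m\geq0$, and let $\bk\in\mathbb Z^4\times\mathbb Z_{\geq0}^m$ have even sum. Then $\hat\tau^{(\bk)}$ is the reduced tau function of an algebraic solution of the Schlesinger system, with poles $a_0,\dots,a_{m+3}$ and exponents $k_0+\frac12,\dots,k_3+\frac12,k_4,\dots,k_{m+3}$. It is given by
\begin{multline}\label{me}\hat\tau^{(\bk)}\doteq2^{k_0+k_1+k_2+k_3}\varphi_\bk\prod_{j=0}^{m+3}Y_{k_j}(\theta_j)\\
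\times\prod_{j=4}^{m+3}\left(\frac{W(\xi_j)^{k_j/4}}{\big(g(\xi_j)Z'(\xi_j)\big)^{k_j^2/4}}\prod_{i<j}\Big(\frac{\xi_j-\xi_i}{G(\xi_i,\xi_j)}\Big)^{k_ik_j/2}\right)T_\bk.\end{multline}
\end{theorem}

For $m=0$, $\varphi_\bk$ is the product that describes the normalizing factor $\phi_{l_1l_2l_3l_4}$ in \cite[\S4]{r3}. The constants called $Y_k$ there are $2^{k(k-1)}Y_k(1/2)$.

\begin{proof}
By Proposition \ref{nv}, $D^{(\bk)}\not\equiv0$. The first statement then follows from Proposition \ref{sp}, since all the data are algebraic.

To compute $E(\bk)$, take $2n=\sum_j|k_j|$ points $x_i$, forming clusters of $|k_j|$ points near $\xi_j$. Let the first $r$ points be those in clusters with $k_j>0$. Put $z_i=Z(x_i)$. For $x_i$ near $\xi_j$, write $\phi_j^\pm(z_i)=\lambda_iw_i$, where $\pm$ is the sign of $k_j$ and $w_i=w^\pm(x_i)$. By \eqref{alt}, \eqref{zd} and \eqref{T},
\begin{multline*}\det\big(P_\mu(z_i)\lambda_iw_i\big)=\pm\prod_{i=1}^{2n}\lambda_iL(x_i)^{1-n}\\\times\Delta(x_1,\dots,x_r)\Delta(x_{r+1},\dots,x_{2n})\,T(x_1,\dots,x_r;x_{r+1},\dots,x_{2n}).\end{multline*}

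Divide by the Vandermonde products of the $z_i$ within each cluster, and let each cluster shrink to $\xi_j$. The left-hand side tends to $\pm E(\bk)\prod_{i<j}(a_j-a_i)^{|k_ik_j|/2}$. On the right, each cluster contributes $Z'(\xi_j)^{-|k_j|(|k_j|-1)/2}$, and each pair of clusters with $k_ik_j>0$ contributes $(\xi_j-\xi_i)^{k_ik_j}$. Moreover, $\lambda_i$ tends to the value at $\xi_j$ of
$$(W'/Z')^{1/4}g^{-1/2},\qquad\tfrac12(W'/Z')^{-1/4}g^{-1/2}\qquad\text{or}\qquad W^{1/4}g^{-1/2}.$$
These three cases are, respectively, $j\leq3$ with $k_j>0$, $j\leq3$ with $k_j<0$, and $j\geq4$. Using \eqref{zd} and \eqref{Tk}, we obtain
\begin{multline}\label{ek}E(\bk)\doteq T_\bk\prod_{i<j}\Big(\frac{\xi_j-\xi_i}{G(\xi_i,\xi_j)}\Big)^{k_ik_j/2}\\\times\prod_{j=0}^3\frac{L(\xi_j)^{k_j(k_j+1)/2}W'(\xi_j)^{k_j/4}}{g(\xi_j)^{k_j(2k_j+1)/4}}\prod_{j=4}^{m+3}\frac{W(\xi_j)^{k_j/4}L(\xi_j)^{k_j^2/2}}{g(\xi_j)^{k_j^2/2}}.\end{multline}
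The factors involving an index $j\geq4$ agree with those in \eqref{me}.

Let $d_j=k_j(k_j+1)/4$ and $d=d_0+d_1+d_2+d_3$. By \eqref{red} and \eqref{te},
$$\hat\tau^{(\bk)}\doteq\hat\tau\,E(\bk)\prod_jY_{k_j}(\theta_j)\prod_{0\leq i<j\leq3}(a_j-a_i)^{d_i+d_j-d/3}.$$
By \eqref{zd}, the last product contains $L(\xi_j)^{-2d_j}$, which cancels the corresponding factor in \eqref{ek}. With $G_{ij}=G(\xi_i,\xi_j)$, it remains to evaluate
$$\hat\tau\prod_{0\leq i<j\leq3}\big((\xi_j-\xi_i)G_{ij}\big)^{d_i+d_j-d/3}\Big(\frac{\xi_j-\xi_i}{G_{ij}}\Big)^{k_ik_j/2}\prod_{j=0}^3\frac{W'(\xi_j)^{k_j/4}}{G_{jj}^{k_j(2k_j+1)/4}}.$$
We use \eqref{gv}, \eqref{st} and the values of $\pm\frac12(\xi_j-\xi_i)$, which for $ij=01,02,03,12,13,23$ are
$$\frac{(\zeta+1)^2}{\zeta+2},\quad\frac{2\zeta+1}{\zeta+2},\quad\zeta,\quad\frac{\zeta^2}{\zeta+2},\quad\frac1{\zeta+2},\quad\frac{\zeta^2-1}{\zeta+2}.$$
The exponent of $2$ is $k_0+k_1+k_2+k_3$. The exponents of $\zeta$, $\zeta-1$ and $\zeta+2$ are, respectively,
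\begin{gather*}\frac{2+2k_0^2+6k_0k_3+2k_3^2-k_1^2-k_2^2+5(k_0+k_3)+11(k_1+k_2)}{12}-(k_0+k_3)(k_1+k_2),\\
-\frac16-d_0-d_1-\frac{k_2^2+k_2k_3+k_3^2}2+\frac{k_2+k_3}4,\\
-\frac16-d_0-d_3+\frac{(k_0+k_3)(k_1+k_2)+k_1k_2}2-\frac{3(k_1+k_2)}4.\end{gather*}
The exponent of $\zeta+1$ is the first of these with $k_0\leftrightarrow k_2$, and that of $2\zeta+1$ is the second with $k_0\leftrightarrow k_3$. These five numbers are the exponents in $\varphi_\bk$.
\end{proof}

\subsection{Any seed solution}
We now use the differential field $\mathcal F$ of \cite[\S2]{r3}. It is generated by the Painlev\'e VI variables $q,p,t$, the parameters $\alpha_0,\dots,\alpha_4$, the tau functions $\tau_0,\dots,\tau_4$, and roots $u,v$ with $t=u^2v^4$ and $1-t=u^4v^2$. The parameters satisfy $\alpha_0+\alpha_1+2\alpha_2+\alpha_3+\alpha_4=1$, and $h_0=\delta(\tau_0)/\tau_0$ is the modified Hamiltonian.

For $\bl=(l_1,l_2,l_3,l_4)\in\mathbb Z^4$, put $l_0=-l_1-2l_2-l_3-l_4$. The translation $\mathbf T=T_1^{l_1}T_2^{l_2}T_3^{l_3}T_4^{l_4}$ sends $\alpha_j$ to $\alpha_j-l_j$, and $\tau_\bl=\mathbf T\tau_0$. Define
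\begin{equation}\label{th}\theta=(\alpha_1+\alpha_2+\alpha_4,\ \alpha_2,\ \alpha_1+\alpha_2+\alpha_3,\ \alpha_2+\alpha_3+\alpha_4).\end{equation}
Then $\mathbf T\theta=\theta+\bk$, where
$$\bk=-(l_1+l_2+l_4,\ l_2,\ l_1+l_2+l_3,\ l_2+l_3+l_4).$$
This is the relation between $\bk$ and $\bl$ used in \cite{r3}.

Consider the vectors, written as rows to save space,
\begin{equation}\label{yy}\begin{aligned}
y_0^-&=(1,0),&y_0^+&=(-qp-\alpha_1-\alpha_2,\ -\theta_0),\\
y_1^-&=(1,1-q),&y_1^+&=(p,\ (1-q)p-\alpha_2),\\
y_2^-&=(1,1),&y_2^+&=((q-1)p+\alpha_1+\alpha_2,\ (q-1)p-\alpha_3),\\
y_3^-&=(0,1),&y_3^+&=(\theta_3,\ (1-q)(qp+\alpha_2)+\alpha_3).
\end{aligned}\end{equation}
They satisfy $[y_j^+,y_j^-]=\theta_j$ and $\sum_jA_j=0$. The role of $q$ as a cross-ratio of eigenlines goes back to Arinkin and Lysenko \cite{al}. Choose any $a_0,\dots,a_3$ with cross-ratio $t$, and put
$$\mathcal D^{(\bk)}=D^{(\bk)}\prod_{0\leq i<j\leq3}(a_j-a_i)^{(|k_i|-|k_j|)^2/4-(k_0^2+k_1^2+k_2^2+k_3^2)/12}.$$
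Our second main result is an identity in $\mathcal F$, with the necessary roots adjoined.

\begin{theorem}\label{ut}
For every $\bl\in\mathbb Z^4$, with $\mathcal D^{(\bk)}$ formed from \eqref{yy},
\begin{equation}\label{ue}\tau_\bl\doteq\tau_0^{l_0+1}\tau_1^{l_1}\tau_2^{l_2}\tau_3^{l_3}\tau_4^{l_4}\,u^{(l_3-l_1)/2}v^{(l_4-l_1)/2}\,\mathcal D^{(\bk)}.\end{equation}
\end{theorem}

Since $\mathcal D^{(\bk)}$ is polynomial in $q$, $p$ and the $\alpha_j$, we may specialize \eqref{ue} to any solution. This includes solutions with integer exponents and solutions of Riccati type. For instance, $\bl=(0,0,1,1)$ corresponds to $\bk=(-1,0,-1,-2)$. The $4\times4$ determinant then gives $\tau_\bl\doteq\tau_3\tau_4(p(t-q)+\alpha_0)/uv\tau_0$, in agreement with \cite[\S2.2]{r3}.

\begin{proof}
We first consider a generic solution with generic parameters, and use the following classical correspondence \cite{jm,o,iis}. There is a solution of the Schlesinger system with four poles, $\sum_jA_j=0$, exponents $(\alpha_4,\alpha_1,\alpha_3,1-\alpha_0)$ and $\delta\log\hat\tau=h_0$. Each translation $\mathbf T$ acts on it as the Schlesinger transformation that shifts the exponents in the same way. (In \cite{jm}, the exponent of the form $1-\alpha_j$ is placed at infinity; the two versions differ by the symmetry $r_1$.)

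The B\"acklund transformation $s_1s_2$ fixes $h_0$, normalizes the translations and takes these exponents to \eqref{th}. Applying it, we obtain a solution with exponents \eqref{th} for which every ratio
$$c(\bk)=\tau_\bl/\hat\tau^{(\bk)}$$
is independent of $t$. Here $\hat\tau^{(\bk)}\not\equiv0$ by Proposition \ref{nv}.

Next we determine how $c$ depends on $\bk$. The third bilinear identity in \cite[\S2.3]{r3} states that the $\tau_\bl$ satisfy \eqref{t4} with $\beta=\be_0+\be_1$. The transformations $s_1,\dots,s_4$ fix $t$, $\tau_0$ and $\Sigma$, and act by the same orthogonal maps on $\theta$ and $\bk$. They carry this identity to \eqref{t4} for all eight $\beta$ allowed there. The transformations $t_1$ and $t_3$ act on $t$, $\theta$ and, up to roots of unity, on the $\tau_\bl$ as the transpositions $(23)$ and $(02)$ of the poles \cite[\S2.2]{r3}. They give the equations for the remaining $\beta$. Hence
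$$c(\bk+\beta)c(\bk-\beta)\doteq c(\bk)^2$$
for all $24$ roots $\beta=\pm\be_i\pm\be_j$.

View $c$ as a function with values in $\mathbb C^\ast$ modulo roots of unity. This group is torsion-free, and we write it additively. If $\nabla_\beta$ denotes the forward difference, then $\nabla_\beta^2c=0$ for every root. If $\beta$, $\gamma$ and $\beta+\gamma$ are roots, squaring $\nabla_{\beta+\gamma}=\nabla_\beta+\nabla_\gamma+\nabla_\beta\nabla_\gamma$ gives $2\nabla_\beta\nabla_\gamma c=0$. So $\nabla_\beta c$ is invariant under all roots not orthogonal to $\beta$. These generate the lattice, so $c$ is affine. By \eqref{red} and \eqref{tk}, it follows that
\begin{equation}\label{chi}\tau_\bl\doteq\tau_0\,\chi(\bk)\,\mathcal D^{(\bk)},\end{equation}
where $\chi$ is a character of the lattice, depending on the $a_j$.

It remains to find $\chi$ and the vectors $y_j^\pm$. The determinant $D^{(\bk)}$ is invariant under $\mathrm{SL}(2,\mathbb C)$, and the rescaling $y_j^\pm\mapsto\kappa^{\pm1}y_j^\pm$ multiplies it by $\kappa^{k_j}$. Changing $\chi$, we may thus assume that the $y_j^-$ are as in \eqref{yy}, with $q$ replaced by some $q^\ast$. Let $p^\ast$ be the first component of $y_1^+$. The equations $[y_j^+,y_j^-]=\theta_j$ and $\sum_jA_j=0$ then force all of \eqref{yy}, with $(q^\ast,p^\ast)$ in place of $(q,p)$.

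For $\bk=\epsilon\be_i+\epsilon'\be_j$ we have $D^{(\bk)}=\pm[y_i^\epsilon,y_j^{\epsilon'}]$. The table below compares the resulting $\mathcal D^{(\bk)}$ with $\tau_1$, $\tau_3$, $\tau_4$, $s_1\tau_1$, $s_3\tau_3$, $s_4\tau_4$, $s_2s_1\tau_1$ and $s_2s_4\tau_4$, which are read off from \cite[\S2.2]{r3}. All entries are given up to roots of unity.
$$\begin{array}{c|c|c|c}
\bl&\bk&\tau_\bl&\mathcal D^{(\bk)}\\\hline
(1,0,0,0)&-\be_0-\be_2&\tau_1&(uv)^{1/2}\\
(0,0,1,0)&-\be_2-\be_3&\tau_3&u^{-1/2}\\
(0,0,0,1)&-\be_0-\be_3&\tau_4&v^{-1/2}\\
(-1,1,0,0)&-\be_1-\be_3&uv\tau_2/\tau_1&(uv)^{1/2}\\
(0,1,-1,0)&-\be_0-\be_1&(1-q)\tau_2/u\tau_3&(1-q^\ast)u^{-1/2}\\
(0,1,0,-1)&-\be_1-\be_2&q\tau_2/v\tau_4&q^\ast v^{-1/2}\\
(0,-1,1,1)&\be_1-\be_3&uvp\,\tau_0\tau_3\tau_4/\tau_2&p^\ast(uv)^{1/2}\\
(1,-1,1,0)&\be_1-\be_2&(qp+\alpha_2)\tau_0\tau_1\tau_3/v\tau_2&(q^\ast p^\ast+\alpha_2)v^{-1/2}
\end{array}$$
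The first four vectors $\bl$ form a basis, so these rows identify $\tau_0\chi$ with the monomial in \eqref{ue}. The next two rows give $1-q^\ast\doteq1-q$ and $q^\ast\doteq q$. Since $q$ is non-constant, $q^\ast=q$. The last two rows give $p^\ast\doteq p$ and $qp^\ast+\alpha_2\doteq qp+\alpha_2$. Since $qp$ is non-constant and $\alpha_2\neq0$, also $p^\ast=p$.

Finally, the quotient of the two sides of \eqref{ue} is an algebraic function of $q$, $p$, the $\alpha_j$ and the $a_j$. We have shown that its generic values are roots of unity, so it is constant.
\end{proof}

\section{Applications}\label{as}

\subsection{Properties of the functions $T_n^{(\bk)}$}
Theorem \ref{mt} contains the fact that $T_n^{(\bk)}$ never vanishes identically. In \cite{r1}, this was proved by a detailed analysis at the cusps.

We also obtain bilinear relations for all $m$. The Schlesinger equations give $\tr(A_iA_j)=(a_i-a_j)^2\partial_i\partial_j\log\tau$. So Proposition \ref{tod} with $\beta=\be_i\pm\be_j$ says that $f=\tau^{(\bk)}$ satisfies
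$$(a_i-a_j)^2(f\,\partial_i\partial_jf-\partial_if\,\partial_jf)\mp\tfrac12(\theta_i+k_i)(\theta_j+k_j)f^2\doteq(a_j-a_i)\,\tau^{(\bk+\beta)}\tau^{(\bk-\beta)}.$$
By \eqref{me}, this is a recursion for the functions $T_\bk$.

In \cite{r2}, the function $T_n^{(\bk)}$ is shown to satisfy one second order equation. We obtain one equation for each variable. They are the Belavin--Polyakov--Zamolodchikov equations with central charge one, whose connection with the Schlesinger system is due to Novikov \cite{n}.

\begin{proposition}\label{bpz}
If $a_j$ is a regular point of the seed and $k_j=1$, then
$$\partial_j^2\tau^{(\bk)}=\sum_{i\neq j}\Big(\frac{\partial_i}{a_j-a_i}+\frac{(\theta_i+k_i)^2}{4(a_j-a_i)^2}\Big)\tau^{(\bk)}.$$
In particular, \eqref{me} turns this into $m$ equations for $T_n^{(\bk)}(x_1,\dots,x_m)$.
\end{proposition}

\begin{proof}
We may assume that $\tau^{(\bk)}\not\equiv0$, and work with the transformed solution. Write $\tilde A=\tilde A_j/(z-a_j)+B(z)$, in a basis where $\tilde A_j=\operatorname{diag}(\frac12,-\frac12)$. The monodromy at $a_j$ is $-1$, so the solution starting with $(z-a_j)^{-1/2}$ has no logarithm. This forces $B_{12}(a_j)=0$. Hence $\tilde H_j=B_{11}(a_j)$ satisfies $\tilde H_j^2=\frac12\tr B(a_j)^2$.

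The Schlesinger equations give $\partial_j\tilde H_j=\tr(\tilde A_jB'(a_j))$. Thus $\partial_j^2\tau^{(\bk)}/\tau^{(\bk)}=\partial_j\tilde H_j+\tilde H_j^2$ is the constant term in the Laurent expansion at $a_j$ of
$$\frac12\tr\tilde A^2=\sum_i\Big(\frac{\tilde H_i}{z-a_i}+\frac{(\theta_i+k_i)^2}{4(z-a_i)^2}\Big).$$
This is the stated equation.
\end{proof}

\subsection{Izergin--Korepin determinants}
The question at the end of \cite{r3} concerns a formula for $\bk=(n,n,0,0)$, which expresses the tau function as an $n\times n$ determinant of derivatives of $1/G(x,y)$. Such a formula exists for every seed and every $\bk$.

\begin{corollary}\label{ikc}
Write $|k_j|=k_j'+k_j''$ with non-negative integers such that $\sum_jk_j'=\sum_jk_j''=n$. Let $\phi_j=\phi_j^\pm$, where $\pm$ is the sign of $k_j$. Then
\begin{multline*}\tau^{(\bk)}\doteq\tau\prod_jY_{k_j}(\theta_j)\prod_{i<j}(a_j-a_i)^{-(k_i'-k_i'')(k_j'-k_j'')/2}\\\times\det\left(\frac{\partial_x^\mu\partial_y^\nu}{\mu!\,\nu!}\,\frac{[\phi_i(x),\phi_j(y)]}{y-x}\bigg|_{x=a_i,\,y=a_j}\right).\end{multline*}
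The rows are labelled by $(i,\mu)$ with $0\leq\mu<k_i'$, and the columns by $(j,\nu)$ with $0\leq\nu<k_j''$. For integer exponents, the right-hand side is understood as a limit.
\end{corollary}

\begin{proof}
In \eqref{alt}, take $k_j'$ of the first $n$ points and $k_j''$ of the last $n$ points near $a_j$, with $w_i=\phi_j(z_i)$. Divide by $\Delta(z_1,\dots,z_{2n})$ and let the clusters shrink. The left-hand side tends to $\pm E(\bk)\prod_{i<j}(a_j-a_i)^{-|k_ik_j|/2}$. The right-hand side tends to $\pm$ the stated determinant divided by $\prod_{i<j}(a_j-a_i)^{k_i'k_j'+k_i''k_j''}$. Now apply \eqref{te}.
\end{proof}

By Theorem \ref{ut}, this applies to all $\tau_\bl$, for any solution of Painlev\'e VI. What is special about Rosengren's seed is the form of the kernel. Write a solution of \eqref{lax} as $\Psi=\lambda(z)w^+(x(z))$. Suppose that $z=Z(x)$ is a rational function of degree $d$. Then, as in \eqref{zd}, the kernel $[\Psi(z),\Psi(z')]/(z'-z)$ is the reciprocal of the Bezoutian of $Z$, up to factors depending on one variable. For $d=2$, a change of variables makes the Bezoutian $x+y$, and we obtain Cauchy's determinant. There is only one other case.

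\begin{proposition}\label{up}
Consider a system $\partial_z\Psi=A\Psi$ with four poles, $\sum_jA_j=0$, all $A_j\neq0$ and irreducible monodromy. Suppose that, for some solution, $z=Z(x)$ is rational of degree $d$. Then $d=2$ or $d=3$. If $d=3$, the system is the one in Lemma \ref{sl}, up to a constant change of basis.
\end{proposition}

\begin{proof}
The case $d=1$ is excluded by irreducibility. Every branch of $Z^{-1}$ solves the Riccati equation
$$\frac{dx}{dz}=\sum_j\frac{\varrho_j(x)}{z-a_j},\qquad\varrho_j(x)=[w^+(x),A_jw^+(x)].$$
So $Z$ is unramified outside the fibres over the $a_j$. Each $\varrho_j$ is a non-zero polynomial of degree at most two. After a change of basis, we may assume that $x=\infty$ lies in none of the four fibres.

Suppose that $Z(x_0)=a_j$, with ramification index $e$. The Riccati equation gives
$$\varrho_j(x)=\frac{Z(x)-a_j}{Z'(x)}+O\big((x-x_0)^e\big).$$
Hence $\varrho_j(x_0)=0$, and $\varrho_j'(x_0)=1/e$ if $e\geq2$. The fibre therefore has at most two points. If it has two, they cannot both be ramified, since the values of $\varrho_j'$ at the two zeroes have sum zero. Thus each fibre contributes at least $d-2$ to the total ramification $2d-2$. It follows that $4(d-2)\leq2d-2$, that is, $d\leq3$.

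If $d=3$, each fibre contains exactly one critical point, which is simple. Move two critical points and their values to $0$ and $\infty$. Then $Z$ is proportional to $x^2(x-b_0)/(x-b_1)$. Choose $\zeta$ with $b_0/b_1=(2\zeta+1)(\zeta+2)/\zeta$. After rescaling $x$, the map $Z$ is proportional to $M_0/L_0$. The excluded values of $\zeta$ do not occur, since $Z$ has four distinct critical points. Finally, the three branches of $Z^{-1}$ determine the Riccati equation, and hence $A$.
\end{proof}

\end{document}
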